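\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\rato}{\dashrightarrow}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sp}{Sp}
\numberwithin{equation}{section}

\title[Primitivity of meromorphic self-maps]{A primitivity criterion for meromorphic self-maps of irreducible symplectic manifolds}
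\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a dominant meromorphic self-map $f$ of an irreducible symplectic manifold $X$, with first dynamical degree $>1$, preserves a fibration if and only if $f^*$ has an isotropic eigenvector in the N\'eron--Severi group. This extends a theorem of Lo Bianco from bimeromorphic maps to maps of any degree. We replace his bound $\dim X+b_2(X)-2$ on the number of periodic hypersurfaces by the optimal bound $b_2(X)-4$. For projective $X$ we prove that primitivity persists on all generically finite covers, unless $f$ comes from an abelian variety or from a power of a K3 surface. Finally, we construct a birational map of a sixfold, of neither kind, whose surfaces of periodic points are Zariski-dense.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an \textbf{irreducible symplectic} manifold of dimension $2n$, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. We write $q$ for its Beauville--Bogomolov form and $\NS(X)$ for its N\'eron--Severi group. A class $L$ is \textbf{isotropic} if $L\neq0$ and $q(L)=0$.

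Let $f\colon X\rato X$ be a dominant meromorphic map, of topological degree $\deg f$. Its \textbf{first dynamical degree} is
$$\lambda_1(f)=\lim_{m\to\infty}\big\|(f^m)^*|_{H^{1,1}(X)}\big\|^{1/m}.$$
An \textbf{invariant fibration} is a dominant meromorphic map $\pi\colon X\rato B$ to a compact K\"ahler manifold, with $0<\dim B<\dim X$, such that $\pi\circ f=g\circ\pi$ for some meromorphic self-map $g$ of $B$. When there is none, $f$ is \textbf{primitive}.

Hypersurfaces are always irreducible. The map $f$ contracts none of them, so it acts on the set of hypersurfaces. The \textbf{grand orbit} of a hypersurface $D$ consists of all $D'$ such that $f^i(D')=f^j(D)$ for some $i,j\geq0$. For bimeromorphic $f$, it is finite exactly when $D$ is periodic.

Lo Bianco \cite{LB} proved that a \emph{bimeromorphic} map with $\lambda_1(f)>1$ is primitive, has at most $\dim X+b_2(X)-2$ periodic hypersurfaces, and has Zariski-dense very general orbits. We remove the invertibility assumption and determine the best bounds.

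\begin{THM}
Let $X$ be an irreducible symplectic manifold and $f\colon X\rato X$ a dominant meromorphic map with $\lambda_1(f)>1$.
\begin{enumerate}
\item The map $f$ is primitive if and only if no isotropic class in $\NS(X)$ is an eigenvector of $f^*$.
\item In that case at most $b_2(X)-3$ hypersurfaces have a finite grand orbit. If $f$ is bimeromorphic, at most $b_2(X)-4$ hypersurfaces are periodic. Both bounds are attained in every dimension $2n$.
\item In that case the orbit of a very general point is Zariski-dense.
\end{enumerate}
On a projective $X$, no dominant map with $\lambda_1(f)=1$ is primitive.
\end{THM}

The ``only if'' part of (1) and the last sentence use the hyperk\"ahler SYZ conjecture, recently proved in \cite{EM} and \cite{OAI}. Nothing else in this paper depends on it. The criterion has an optimal numerical form.

\begin{COR}
If $\lambda_1(f)>1$ and $f$ is not primitive, then $\lambda_1(f)=a$ and $\deg f=(ab)^n$ for some integers $a\geq b\geq1$. All such pairs with $a\geq2$ occur, for every $n$. In particular, $f$ is primitive as soon as $\lambda_1(f)^n>\deg f$.
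\end{COR}

For $\deg f=1$ this is Lo Bianco's hypothesis. The Corollary also applies to Voisin's self-map of the variety of lines of any smooth cubic fourfold containing no plane. Indeed, that map has degree $16$ and multiplies the Pl\"ucker class by $7$ \cite{Am}.

Our proof is different from that of \cite{LB}, and it gives more than primitivity. An \textbf{extension} of $f$ is a dominant rational self-map $f'$ of a projective variety $X'$, together with a dominant generically finite map $\psi\colon X'\rato X$ such that $\psi\circ f'=f\circ\psi$.

\begin{THMA}
Let $X$ be projective, and let $f$ satisfy $\lambda_1(f)>1$ and have no isotropic eigenvector in $\NS(X)$. The following are equivalent:
\begin{enumerate}
\item[(a)] some extension of $f$ preserves a (singular) distribution of rank $k$, with $0<k<2n$;
\item[(b)] $X$ is birational to a quotient $Z/G$ by a finite group and $f$ lifts to $Z$, where either $Z$ is an abelian variety, or $n\geq2$ and $Z=S^n$ for a K3 surface $S$.
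\end{enumerate}
They imply that some hypersurface has a finite grand orbit. Outside case \textup{(b)}, all extensions of $f$ are primitive.
\end{THMA}

Lo Bianco observed that point (2) has no analogue in higher codimension for the maps of $S^{[n]}$ induced from a K3 surface $S$. In view of Theorem A, one would hope that outside case (b) the proper periodic subvarieties of positive dimension are never Zariski-dense. This is false.

\begin{THMB}
There exist a projective sixfold $X$ of type $K3^{[3]}$ and $f\in\Bir(X)$ with $\lambda_1(f)>1$ such that $f$ has no periodic hypersurface, while the surfaces whose general point is periodic are Zariski-dense in $X$.
\end{THMB}

\begin{rem}
Invariant fibrations of non-invertible maps were studied by Amerik and Campana \cite{AC}, who treated Picard number one and related fibres not of general type to isotropic classes. For projective $X$ and $\deg f>1$, Xu \cite[Propositions 3.4 and 3.5]{Xu} obtains an isotropic class from a totally invariant non-uniruled divisor, or from an invariant fibration with birational action on the base. For birational maps of type $K3^{[n]}$ or generalized Kummer, invariant Lagrangian fibrations were constructed in \cite{HKZ}. Lo Bianco's bound on hypersurfaces comes from \cite{Ca}, and a bound by the Picard number for strongly primitive automorphisms is in \cite{Zh}. Theorem A is modelled on the results of \cite{CF,FP} for surfaces. Contracting the periodic divisors and working on the singular model is an idea used for automorphisms in \cite{LS,Ja}.
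\end{rem}

\begin{rem}
We prove Theorem A only for projective $X$. We do not know whether the hope refuted by Theorem B is correct for automorphisms, nor whether the point in (3) can always be chosen algebraic when $(X,f)$ is defined over $\overline\Q$.
\end{rem}

Section \ref{sec:HK} concerns the geometry of $X$ and of its contractions, and Section \ref{sec:deg} the action of $f$ on cohomology. In Section \ref{sec:proof} we prove Theorem A, the Corollary, and the Main Theorem except for point (2). That point and Theorem B are proved in Section \ref{sec:sub}.

\section{Irreducible symplectic manifolds}\label{sec:HK}

\subsection{The Beauville--Bogomolov form}

We refer to \cite{Hu} for the following facts. The form $q$ is integral and non-degenerate, $\int a^{2n}$ is a fixed positive multiple of $q(a)^n$, and $\Pic(X)=\NS(X)$. The space $H^{1,1}(X,\R)$ is orthogonal to $\sigma$ and $\bar\sigma$. On it, $q$ has signature $(1,b_2(X)-3)$ and
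$$q(a,b)=c_X\int_X a\,b\,(\sigma\bar\sigma)^{n-1},\qquad c_X>0.$$
Let $\cC\subset H^{1,1}(X,\R)$ be the closed half of the cone $\{q\geq0\}$ that contains the K\"ahler classes. Two non-zero classes of $\cC$ pair positively, unless they are isotropic and proportional. The classes of $\cC$ are pseudo-effective; those of positive square are big; those which are non-negative on all curves are nef. The manifold $X$ is projective if and only if $\NS(X)$ contains a class of positive square. Bimeromorphic maps between irreducible symplectic manifolds are isomorphisms in codimension one and preserve $q$.

We call a class \emph{movable} if it pairs non-negatively with every pseudo-effective class.

\begin{thm}[Boucksom {\cite[Sections 3 and 4]{Bo}}]\label{zariski}
Distinct hypersurfaces pair non-negatively. A class is movable if and only if it lies in $\cC$ and pairs non-negatively with every hypersurface. Every pseudo-effective class has a unique decomposition $a=P+[N]$, where $P$ is movable and $N$ is an effective real divisor whose components are orthogonal to $P$ and have negative definite Gram matrix. If $a$ is rational, so are $P$ and $N$. If $a=P'+[N']$ with $P'$ movable and $N'$ effective, then $N'\geq N$.
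\end{thm}

In particular, when $P=0$ the divisor $N$ is the only effective divisor in its class.

\begin{thm}[{\cite[Theorem 1.2]{MZ}} and the base point free theorem]\label{model}
Let $X$ be projective and let $A\in\NS(X)_\Q$ be movable with $q(A)>0$. After replacing $X$ by a birational projective irreducible symplectic manifold, $A$ is the pull-back of an ample class under a birational morphism $\nu\colon X\to\bar X$ onto a normal projective variety.
\end{thm}

A hypersurface $D$ is contracted by $\nu$ if and only if $A^{2n-1}\cdot D=0$, that is, $q(A,D)=0$.

\subsection{Contractions and their covers}

Let $\nu\colon X\to\bar X$ be as above. Then $\bar X$ has canonical singularities and trivial canonical bundle, and $\nu$ maps $X^\circ:=\nu^{-1}(\bar X_\reg)$ isomorphically onto $\bar X_\reg$.

Forms and tensors on a normal variety are understood on its smooth locus. For canonical singularities, holomorphic forms extend to any resolution \cite{GKKP}. A finite cover is \emph{quasi-\'etale} if it is \'etale in codimension one. A projective variety with canonical singularities is an \emph{irreducible symplectic variety} if it has a symplectic form which generates the algebra of holomorphic forms on every quasi-\'etale cover.

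\begin{prop}\label{cover}
There is a Galois quasi-\'etale cover $Z\to\bar X$, with group $G$, such that every endomorphism of $\pi_1(\bar X_\reg)$ maps $\pi_1(Z_\reg)$ into itself, and one of the following holds:
\begin{enumerate}
\item[(i)] $Z$ is an irreducible symplectic variety;
\item[(ii)] $Z$ is an abelian variety;
\item[(iii)] $n\geq2$, $Z=S^n$ for a K3 surface $S$ with du Val singularities, and $G$ permutes the factors transitively.
\end{enumerate}
If $\nu$ contracts no hypersurface, we are in case \textup{(i)}.
\end{prop}

\begin{proof}
By \cite[Theorem 1.5]{HP}, some quasi-\'etale cover of $\bar X$ is a product of an abelian variety $T$, of irreducible symplectic varieties $Y_1,\dots,Y_m$, and of Calabi--Yau varieties of dimension $\geq3$. The latter carry no $1$-forms or $2$-forms, so they do not occur, because $\sigma$ is non-degenerate.

The smooth locus of $Y_i$ has finite \'etale fundamental group \cite[Theorem I]{GGK}, so we may assume that this group is trivial. Every further quasi-\'etale cover then only changes $T$ by an isogeny. The group $\pi_1(\bar X_\reg)$ is finitely generated. Hence the intersection of all its subgroups of index at most a given integer has finite index, and every endomorphism maps it into itself. Passing to such a subgroup, we obtain a Galois cover $Z=T\times\prod Y_i$ with the required property of fundamental groups.

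On $Z$ write $\sigma=\sigma_0+\sigma_1+\dots+\sigma_m$, with $\sigma_0$ coming from $T$ and $\sigma_i$ from $Y_i$. A $G$-invariant $2$-form descends to $X^\circ$ and extends to $X$, so it is a multiple of $\sigma$. The group $G$ preserves the common kernel $\bigoplus T_{Y_i}$ of the $1$-forms, and also its $\sigma$-orthogonal. Thus it fixes $\sigma_0$. Therefore either $Z=T$, or $T$ is a point.

Assume that $T$ is a point. The $2$-forms on $Z$ are the combinations of the $\sigma_i$, and the multiples of the $\sigma_i$ are the non-zero forms whose kernel is maximal for inclusion. Since $G$ fixes $\sigma$, it permutes the $\sigma_i$. The sum over an orbit is invariant, so the action is transitive. In particular $G$ permutes the projections to the $Y_i$, and these are all isomorphic to one variety $Y$. If $m=1$ we are in case (i).

Suppose $m\geq2$, and let $\hat X$ be the normalization of $X$ in the function field of $Z$. As $X$ is smooth and simply connected, purity of the branch locus shows that $G$ is generated by elements which fix some hypersurface of $\hat X$ pointwise. One of them, fixing a hypersurface $D$, sends $\sigma_i$ to $\sigma_j$ for some $i\neq j$. These forms are regular at the general point of $D$, and $\sigma_i|_D=\sigma_j|_D$. Consequently $\sigma|_D$ has rank at most $(m-1)\dim Y=2n-\dim Y$. But $D$ is finite over a hypersurface of $X$, so this rank is generically $2n-2$. Hence $\dim Y=2$, which is case (iii).

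Finally, if $\nu$ contracts no hypersurface, then $X^\circ$ is simply connected. So $G$ is trivial and $Z_\reg$ is simply connected, which excludes (ii) and (iii).
\end{proof}

\begin{lemma}\label{tensors}
In case \textup{(ii)}, every holomorphic tensor on $Z$ is translation invariant. In cases \textup{(i)} and \textup{(iii)}, write $Z=\prod Y_i$. Then the value of a holomorphic tensor at a smooth point $(y_i)$ is fixed by the complex group $\prod\Sp(T_{y_i}Y_i)$.
\end{lemma}

\begin{proof}
Case (ii) is clear. Otherwise the K\"unneth formula reduces us to a single factor. There, holomorphic tensors are parallel for a singular Ricci-flat metric, whose holonomy is the compact symplectic group \cite[Theorem A and Proposition F]{GGK}. This group is Zariski-dense in the complex one.
\end{proof}

\section{Dynamical degrees}\label{sec:deg}

Let $f\colon X\rato X$ be dominant and let $U$ be its domain of definition. Write $f^*\sigma=c\sigma$ and put
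$$\delta=|c|^2=(\deg f)^{1/n},\qquad \lambda=\lambda_1(f).$$
Since $c\neq0$, the map $f|_U$ is a local biholomorphism. For every hypersurface $D$ we therefore have
\begin{equation}\label{pull}
f^*D=\sum_{f(D')=D}D'.
\end{equation}
Moreover, preimages of analytic sets of codimension $\geq2$ have codimension $\geq2$, and removing such sets does not change $H^2$. Hence $(f^m)^*=(f^*)^m$ on $H^2(X,\Z)$, and $\lambda$ is the spectral radius of $f^*$ on $H^{1,1}(X,\R)$.

Point (1) below is the analogue of the push-pull formula of Diller and Favre for surfaces \cite{DF}.

\begin{lemma}\label{cones}
\begin{enumerate}
\item The form $\Delta(a,b)=q(f^*a,f^*b)-\delta\,q(a,b)$ is positive semi-definite on $H^{1,1}(X,\R)$. In particular $\lambda^2\geq\delta$.
\item The operator $f^*$ preserves the pseudo-effective cone, the movable cone, and $\cC\setminus\{0\}$.
\item Some $\theta\in\cC\setminus\{0\}$ satisfies $f^*\theta=\lambda\theta$. A big eigenvector has eigenvalue $\lambda$.
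\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\colon\Gamma\to X$ be a composition of blow-ups with smooth centres such that $r=f\circ p$ is holomorphic. Thus $f^*=p_*r^*$, and we put $f_*=r_*p^*$. Both preserve pseudo-effectivity.

Consider $\tilde q(x,y)=c_X\int_\Gamma xy\,p^*(\sigma\bar\sigma)^{n-1}$. The total transforms $E_j$ of the exceptional divisors are orthogonal to each other and to $p^*H^{1,1}(X)$. The number $\tilde q(E_j)$ is $-c_X$ times the integral of $(\sigma\bar\sigma)^{n-1}$ over the centre if the centre has codimension $2$, and it is zero otherwise. So $\tilde q(E_j)\leq0$. Writing $r^*a=p^*f^*a+\sum m_jE_j$ and using $r^*\sigma=c\,p^*\sigma$, we get
$$q(f^*a)\geq\tilde q(r^*a)=\delta^{1-n}\deg(f)\,q(a)=\delta\,q(a).$$
Iterating this for a K\"ahler class gives $\lambda^2\geq\delta$. This proves (1).

In the same way $q(f^*a,b)=\delta^{1-n}q(a,f_*b)$, so $f^*$ preserves the movable cone. If $a\in\cC$, then $f^*a$ is pseudo-effective of non-negative square, so it lies in $\cC$. If moreover $f^*a=0$, then $\Delta(a,a)\leq0$. By (1) we get $\Delta(a,\cdot)=0$, so $q(a,\cdot)=0$ and $a=0$. This proves (2). Point (3) is the Perron--Frobenius theorem for $\cC$ and for the pseudo-effective cone.
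\end{proof}

\begin{lemma}\label{isotropic}
Let $L\in\NS(X)$ be isotropic with $f^*L=aL$. Then $a$ and $b=\delta/a$ are positive integers, and $\lambda=\max(a,b)$.
\end{lemma}

\begin{proof}
We may assume that $L$ is primitive and lies in $\cC$, so $a$ is a positive integer. We have $\Delta(L,L)=0$, hence $\Delta(L,\cdot)=0$. This means that
$$q(L,f^*x)=b\,q(L,x)$$
for $x\in H^{1,1}(X)$. Both sides vanish for $x=\sigma,\bar\sigma$, so the identity holds on all of $H^2(X)$. Multiplication by $b$ thus preserves the non-zero subgroup $q(L,H^2(X,\Z))$ of $\Z$, and $b$ is an integer. The identity also shows that $b$ is an eigenvalue of $f^*$ on $H^{1,1}(X)$, so $\lambda\geq\max(a,b)$. Now take $x=\theta$. Either $q(L,\theta)\neq0$ and $\lambda=b$, or $\theta$ is proportional to $L$ and $\lambda=a$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We call $f$ \emph{anisotropic} if $\lambda>1$ and $f^*$ has no isotropic eigenvector in $\NS(X)$. We denote by $\Sigma$ the set of hypersurfaces with a finite grand orbit.

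\subsection{The key lemma}

\begin{lemma}\label{key}
Let $f$ be anisotropic. Then $\Sigma$ is finite, with negative definite Gram matrix. Every pseudo-effective class in $\NS(X)$ which is fixed by $f^*$ is the class of an effective $\Q$-divisor with components in $\Sigma$.
\end{lemma}

\begin{proof}
Let $a=P+[N]$ be such a class, decomposed as in Theorem \ref{zariski}, and put $P_k=(f^*)^kP$. Both $P_k$ and $a-P_k$ are pseudo-effective, so the sequence $(P_k)$ is bounded. Its denominators are bounded too, so it is eventually periodic.

If $P\neq0$, the sum of the $P_k$ over a period is a rational class in $\cC\setminus\{0\}$ fixed by $f^*$. It is not isotropic, by hypothesis. So it is big, and Lemma \ref{cones} gives $\lambda=1$, a contradiction. Thus $P=0$, and $N$ is the only effective divisor in the class $a$. It follows that $f^*N=N$. By \eqref{pull} the coefficients of $N$ are constant along grand orbits, so its components belong to $\Sigma$.

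Conversely, the sum of the hypersurfaces in finitely many finite grand orbits is fixed by $f^*$. By what we have just seen it equals its own negative part. Its components therefore have negative definite Gram matrix. In particular their number is bounded, and $\Sigma$ is finite.
\end{proof}

\subsection{Invariant distributions}\label{ssec:distr}

In this paragraph $X$ is projective and $f$ is anisotropic. Write $\Sigma=\{D_1,\dots,D_l\}$ and fix an ample class $H$. There are unique rational numbers $a_i$ such that $A=H+\sum a_iD_i$ is orthogonal to every $D_i$. They are non-negative, because the Gram matrix is negative definite with non-negative entries off the diagonal. Hence $q(A)=q(A,H)>0$, and $q(A,D)>0$ for every hypersurface $D\notin\Sigma$.

By Theorem \ref{model} we may assume that there is a morphism $\nu\colon X\to\bar X$ whose contracted hypersurfaces are exactly those of $\Sigma$. Let $Z$ and $G$ be given by Proposition \ref{cover}.

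\begin{lemma}\label{lift}
The map $f$ lifts to a rational self-map $\tilde f$ of $Z$.
\end{lemma}

\begin{proof}
A hypersurface sent by $f$ into $X\setminus X^\circ$ is sent onto a member of $\Sigma$, so it belongs to $\Sigma$. Thus $f$ maps the complement in $X^\circ$ of a set of codimension $\geq2$ holomorphically to $X^\circ$. It induces an endomorphism of $\pi_1(X^\circ)$, which preserves $\pi_1(Z_\reg)$.
\end{proof}

\begin{lemma}\label{distr}
Suppose that an extension $(X',f',\psi)$ preserves a distribution $\mathcal D$ of rank $k$, with $0<k<2n$. For general $x\in X$ let $\mathcal W_x$ be the finite set of subspaces $d\psi(\mathcal D_y)\subset T_xX$, where $\psi(y)=x$, and pull these sets back to $Z$. Then case \textup{(i)} of Proposition \ref{cover} does not occur. In case \textup{(ii)}, $\mathcal W$ is translation invariant. In case \textup{(iii)}, each member of $\mathcal W_z$ is a sum of tangent planes of factors.
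\end{lemma}

\begin{proof}
Let $s$ be the cardinality of $\mathcal W_x$ for general $x$. We have $df(\mathcal W_x)\subset\mathcal W_{f(x)}$, with equality because $df$ is invertible. The lines
$$\prod_{V\in\mathcal W_x}\det V\ \subset\ \Sym^s\Big(\bigwedge\nolimits^kT_xX\Big)$$
define a saturated subsheaf $\mathcal L\subset\Sym^s(\bigwedge^kT_X)$ of rank one, hence a line bundle. As $f|_U$ is \'etale, $df$ identifies $\mathcal L$ with $f^*\mathcal L$ on $U$. So $c_1(\mathcal L)$ is fixed by $f^*$.

When the canonical class is pseudo-effective, torsion-free quotients of tensor powers of the cotangent bundle have pseudo-effective determinant \cite[Theorem 1.2]{CP}. Therefore $\mathcal L^{-1}$ is pseudo-effective. By Lemma \ref{key}, some power $\mathcal L^e$ is trivial on $X^\circ$.

A trivializing section pulls back to a holomorphic tensor on $Z$, whose value at a general point $z$ spans $\prod_{V\in\mathcal W_z}(\det V)^e$. By unique factorization in the symmetric algebra, this value determines the finite set $\mathcal W_z$. A connected group which fixes the value thus preserves each member of $\mathcal W_z$. We conclude by Lemma \ref{tensors}: the tangent spaces of the factors are irreducible and pairwise non-isomorphic representations of $\prod\Sp(T_{y_i}Y_i)$.
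\end{proof}

\begin{proof}[Proof of Theorem A]
If (a) holds, Lemma \ref{distr} puts us in case (ii) or (iii), and $\Sigma\neq\emptyset$ by Proposition \ref{cover}. Lemma \ref{lift} gives (b), after replacing $S$ by its minimal resolution.

Assume (b). If $Z$ is abelian, the lift $\tilde f$ is affine, and an eigenline of its linear part defines an invariant distribution. If $Z=S^n$, the $2$-forms of rank two are those which come from one factor. So $\tilde f$ and $G$ permute the kernels of the differentials of the $n$ projections. The action of $G$ is transitive, since otherwise the sum of the components of $\sigma$ over one orbit would give a second $2$-form on $X$. For a suitable $g\in G$, the extension $g\circ\tilde f$ then preserves the first kernel.

The last assertion holds because an invariant fibration defines an invariant distribution.
\end{proof}

\subsection{Primitivity and density of orbits}

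\begin{prop}\label{primitive}
An anisotropic map is primitive, and the orbit of a very general point is Zariski-dense.
\end{prop}

\begin{proof}
Let $\pi\colon X\rato B$ be an invariant fibration.

Suppose first that $X$ is not projective. A holomorphic $2$-form on $B$ pulls back to a degenerate form on $X$, so it vanishes, and $B$ is projective. Hence $X$ carries a pencil without fixed component, whose class $L$ lies in $\cC\setminus\{0\}$. Since $q\leq0$ on $\NS(X)$, all non-zero classes in $\NS(X)\cap\cC$ are isotropic and proportional. By Lemma \ref{cones}, $L$ is an eigenvector of $f^*$, a contradiction.

Suppose now that $X$ is projective. Apply Lemma \ref{distr} to $X'=X$ and $\mathcal D=\ker d\pi$. The pull-back of $\mathcal D$ to $Z$ is invariant under $G$ and $\tilde f$. In case (iii) this contradicts the transitivity of $G$.

In case (ii) it is a linear foliation with algebraic leaves. These are the cosets of an abelian subvariety $Z_0$, with $0<\dim Z_0<2n$. The group $G$ and the affine map $\tilde f$ act on $Z/Z_0$, and $\tilde f$ descends to a finite endomorphism $\bar f$ of $\bar X=Z/G$. Let $M$ be the pull-back to $\bar X$ of an ample class on $(Z/Z_0)/G$, and put $L=\nu^*M$. Then $f^*L=\nu^*\bar f^*M$. The classes $L$ and $f^*L$ are nef and non-zero, and on $Z$ both come from $Z/Z_0$. Thus $(L+f^*L)^{2n}=0$, so $q(L+f^*L)=0$. It follows that $L$ and $f^*L$ are isotropic and proportional, again a contradiction.

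So $f$ is primitive. By \cite[Th\'eor\`eme 4.1]{AC}, there is a dominant meromorphic map $\pi\colon X\rato B$ with $\pi\circ f=\pi$, whose fibre through a very general point is the Zariski closure of its orbit. If $\pi$ were generically finite, $f$ would have finite order. By primitivity, $B$ is a point.
\end{proof}

\begin{proof}[Proof of the Corollary]
The first assertion follows from Proposition \ref{primitive} and Lemma \ref{isotropic}, and it implies the last one.

For the examples, let $E_k=\C/\Z[\sqrt{-k}]$ and let $S$ be the Kummer surface of $E_a\times E_b$. Multiplication by $(\sqrt{-a},\sqrt{-b})$ induces a rational self-map $f$ of $S^{[n]}$ of degree $(ab)^n$. It preserves the fibration $S^{[n]}\to\Sym^n(E_a/\pm1)=\Pj^n$, and it multiplies the isotropic pull-back of the hyperplane class by $a$. By Lemma \ref{isotropic}, $\lambda_1(f)=a$.
\end{proof}

\subsection{The converse}

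The SYZ theorem \cite[Theorem 1.2]{EM} (see also \cite{OAI}) states that a nef isotropic line bundle on an irreducible symplectic manifold has a positive power which is the pull-back of an ample bundle under a Lagrangian fibration.

\begin{lemma}\label{syz}
If $f^*$ has a movable isotropic eigenvector $L\in\NS(X)$, then $f$ is not primitive.
\end{lemma}

\begin{proof}
Consider the local deformations $(X_t,L_t)$ of the pair $(X,L)$. For very general $t$ the group $\NS(X_t)$ has rank one. Then $L_t$ has degree zero on all curves, so it is nef, and $h^0(L_t^k)\geq2$ for some $k$ by the SYZ theorem. For each $k$ this inequality defines a closed analytic set of parameters. By Baire's theorem one of these sets is the whole parameter space. Hence the Iitaka dimension of $L$ is positive.

On the other hand $L$ is not big: being movable and non-zero, it pairs positively with every big class. So the field $K$ of quotients of sections of powers of $L$ has transcendence degree strictly between $0$ and $2n$. Since $f^*L$ is a positive power of $L$, we have $f^*K\subset K$. A smooth projective model of $K$ is the base of an invariant fibration.
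\end{proof}

\begin{proof}[Proof of the Main Theorem, except point \textup{(2)}]
By Proposition \ref{primitive}, it remains to prove the ``only if'' part of (1) and the last sentence.

Suppose that $\lambda>1$ and $f^*L=aL$, with $L\in\NS(X)\cap\cC$ isotropic. Write $L=P+[N]$. If $N\neq0$, then $q(P)=-q(N)>0$, so $L$ is big and $a=\lambda$. As $\lambda L=f^*P+[f^*N]$ with $f^*P$ movable, Theorem \ref{zariski} gives $f^*N\geq\lambda N$. This is impossible, because by \eqref{pull} no coefficient of $f^*N$ exceeds the largest coefficient of $N$. So $L$ is movable, and Lemma \ref{syz} applies.

Suppose that $X$ is projective and $\lambda=1$. Then $\delta=1$ by Lemma \ref{cones}, so $f$ is birational and acts isometrically on the hyperbolic lattice $\NS(X)$. If this action has finite order, an iterate of $f$ fixes an ample class. Then $f$ has finite order and preserves a non-constant rational function. Otherwise the action is parabolic. For $H$ ample, the rays spanned by the movable classes $(f^*)^mH$ then converge to an invariant rational isotropic ray, and Lemma \ref{syz} applies again.
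\end{proof}

\section{Invariant subvarieties}\label{sec:sub}

\subsection{Hypersurfaces}

\begin{proof}[Proof of the Main Theorem, point \textup{(2)}]
By Lemma \ref{key}, the members of $\Sigma$ form a basis of a negative definite subspace of $H^{1,1}(X,\R)$. So there are at most $b_2(X)-3$ of them.

If $f$ is bimeromorphic, $f^*$ is an isometry. It has isotropic eigenvectors for $\lambda$ and $\lambda^{-1}$, which span a plane of signature $(1,1)$. Periodic classes lie in the orthogonal complement of this plane, which has dimension $b_2(X)-4$. The next example shows that both bounds are attained.
\end{proof}

\begin{ex}
Let $K\subset\mathrm{SL}_2(\C)$ be a non-trivial finite group acting linearly on an abelian surface $T$. The minimal resolution $S$ of $T/K$ is a K3 surface with $22-\dim H^2(T,\R)^K$ exceptional curves. Put $X=S^{[n]}$. For $n\geq2$ we have $b_2(X)=23$, and there is also the Hilbert--Chow divisor. So for every $n$ the morphism $X\to\Sym^n(T/K)$ contracts exactly
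$$b_2(X)-\dim H^2(T,\R)^K$$
hypersurfaces. An isogeny of $T$ commuting with $K$ induces a finite endomorphism of $\Sym^n(T/K)$ and a rational self-map $f$ of $X$. A hypersurface is contracted if and only if its image under $f$ is. Thus the contracted hypersurfaces have finite grand orbits.

(1) Let $\zeta=e^{2\pi i/12}$ and $T=\C^2/\Z[\zeta]$, where $\zeta$ is embedded as $(\zeta,\zeta^5)$. The element $\zeta^4$ generates a group $K\subset\mathrm{SL}_2(\C)$ of order $3$, and $\dim H^2(T,\R)^K=4$. The unit $2+\sqrt3$ acts with eigenvalues $2\pm\sqrt3$. It gives an automorphism of $X$ with $\lambda_1>1$ and $b_2(X)-4$ periodic hypersurfaces.

(2) Let $K$ be the quaternion group acting on $T=(\C/\Z[i])^2$. Then $\dim H^2(T,\R)^K=3$, so $b_2(X)-3$ hypersurfaces are contracted. Let $f$ be induced by multiplication by $3$. On the negative definite span of these hypersurfaces, the eigenvalues of $f^*$ are $0$ or roots of unity, by \eqref{pull}. The complementary line, spanned by the pull-back of an ample class, is positive and has eigenvalue $9$. Hence $f$ is anisotropic.
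\end{ex}

The rest of the paper proves Theorem B. The map will be a product of two involutions whose fixed loci are larger than their indeterminacy loci.

\subsection{A sixfold with a birational involution}

We start from a construction of Markushevich and Tikhomirov \cite{MT}. Let $Q$ be a del Pezzo surface of degree $2$, and $\rho\colon S\to Q$ the double cover branched along a smooth curve in $|-2K_Q|$. Then $S$ is a K3 surface; let $\tau$ be the covering involution. We take these data very general, so that $\NS(S)=\rho^*\Pic(Q)$. Put $H=-\rho^*K_Q$, so that $H^2=4$.

In the Mukai lattice $\tilde\Lambda$ of $S$, let $v=(0,H,-2)$. The moduli space $X_0$ of stable sheaves with Mukai vector $v$, for a generic polarization, is of type $K3^{[3]}$, and $H^2(X_0,\Z)=v^\perp$. The support map $\pi\colon X_0\to|H|=\Pj^3$ is a Lagrangian fibration, with fibre $\Pic^0(C)$ over a smooth curve $C$. The class $\pi^*\mathcal O(1)$ is proportional to $(0,0,1)$.

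The formula $(C,\mathcal M)\mapsto(\tau C,\tau_*\mathcal M^{-1})$ defines a birational involution $\iota\neq\mathrm{id}$ of $X_0$. A general curve of the plane $\rho^*|-K_Q|$ has genus $3$ and is a double cover of an elliptic curve. Its Prym surface is fixed pointwise by $\iota$. These surfaces sweep out a fourfold $F_0$. As $\sigma$ cannot vanish on a fourfold, $\iota^*\sigma=\sigma$. Fixed loci of symplectic involutions are symplectic, so $F_0$ is a component of the fixed locus, and $\sigma^2|_{F_0}\neq0$.

We now twist $X_0$; this is the Tate--Shafarevich, or degenerate twistor, deformation of Markman and Verbitsky (see \cite{AR}). For a smooth $(1,0)$-form $\beta$ on an open subset of $\Pj^3$, let $\Phi(\beta)$ be the time-one flow of the vector field $\sigma$-dual to $\pi^*\beta$. These flows preserve the fibres and commute. They satisfy $\Phi(\beta)^*\sigma=\sigma+\pi^*d\beta$, and $\Phi(\beta)$ is holomorphic when $\beta$ is.

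Choose coordinates $x_0,\dots,x_3$ on $\Pj^3$ in which $\tau$ is diagonal. For $t\in\C$, reglue the open sets $\pi^{-1}\{x_i\neq0\}$ by the maps $\Phi(t\,d\log(x_i/x_j))$. We obtain a symplectic manifold $(X_t,\sigma_t)$, which for small $t$ is irreducible symplectic of type $K3^{[3]}$. The gluing maps commute with $\iota$ and preserve $F_0$. So $X_t$ carries a bimeromorphic symplectic involution, still denoted by $\iota$, with a four-dimensional fixed component $F$.

The maps $\Phi(t\,\partial\log(\|x\|^2/|x_i|^2))$ patch to a diffeomorphism $X_0\to X_t$. It pulls $\sigma_t$ back to $\sigma+t\,\pi^*\bar\partial\partial\log\|x\|^2$. Thus, if $\sigma_S$ is the period of $S$, we can realize the period $(0,\sigma_S,\varepsilon)$ for every small $\varepsilon\in\C$.

The transcendental lattice of $S$ is even and indefinite of rank $14$, and its discriminant group has $8$ generators. By \cite[Corollary 1.13.5]{Ni} it contains classes $e,e'$ with $e^2=0$ and $e\cdot e'=1$. Take $\varepsilon=(e\cdot\sigma_S)/M$, where $M$ is a large even integer, and call the resulting manifold $X$. It is projective, because $(2M,2e-MH,0)\in\NS(X)$ has square $4M^2$.

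A closed algebraic subset is called \emph{$\sigma$-isotropic} if $\sigma$ vanishes on the smooth locus of each component. It then has dimension at most $3$.

\begin{lemma}\label{flops}
The manifold $X$ contains no hypersurface of negative square. Every birational map between projective irreducible symplectic models of $X$ is an open immersion outside a $\sigma$-isotropic subset.
\end{lemma}

\begin{proof}
We first claim that every $w\in\tilde\Lambda$ orthogonal to the period of $X$ satisfies
\begin{equation}\label{congr}
w^2\equiv\langle w,v\rangle\pmod 4.
\end{equation}
Indeed, $w=(r,D+re/M,s)$ with $D\in\NS(S)_\Q$. Pairing with $e'$ shows that $M$ divides $r$. So $r$ is even and $D=\rho^*\ell$ with $\ell\in\Pic(Q)$. Then $w^2=2\ell^2-2rs$ and $\langle w,v\rangle=-2K_Q\cdot\ell+2r$. The claim follows because $\ell^2+K_Q\cdot\ell$ is even.

On a projective manifold of type $K3^{[3]}$, the ray of an extremal birational contraction is $q$-dual to a primitive class $\xi\in\NS$ whose square and divisibility in $H^2$ form one of the pairs
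$$(-2,1),\quad(-4,2),\quad(-4,4),\quad(-36,4),\quad(-12,2).$$
In the last case the exceptional locus is a Lagrangian threefold, contracted to a point. For this classification, which goes back to Hassett--Tschinkel and Bayer--Macr\`i, see \cite[Sections 4 and 5]{AV}.

The first pair contradicts \eqref{congr} with $w=\xi$. For the next three we use that $\tilde\Lambda$ is even and unimodular and that $v^2=4$. If $\xi$ has divisibility $4$, one of the classes $w=(\xi\pm v)/4$ is integral, and $\langle w,v\rangle$ is odd. For the pair $(-4,2)$, the class $w=(\xi+v)/2$ is integral, with $w^2=0$ and $\langle w,v\rangle=2$. Both contradict \eqref{congr}. So only the last pair can occur on a model of $X$.

A hypersurface of negative square is the exceptional locus of an extremal contraction on some model \cite{Dr}, so there is none. A birational map between two models is a composition of flops of extremal rays \cite{Ka}, and the intermediate varieties are again irreducible symplectic manifolds \cite{Na}. Each flop is a symplectic isomorphism outside Lagrangian threefolds, which proves the second assertion.
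\end{proof}

\subsection{The map}

Since there is no hypersurface of negative square, the image of $\Bir(X)$ in the orthogonal group of $\NS(X)$ has finite index \cite[Theorem 6.18 and Lemma 6.23]{Ma}. As $\NS(X)$ has rank $9$, the group $\Bir(X)$ acts as a lattice on the associated hyperbolic space $\mathbb H^8$.

The involution $\iota$ acts non-trivially on $\NS(X)$. Otherwise it would be biregular and, being symplectic, trivial on $H^2(X)$; for type $K3^{[3]}$ this forces $\iota=\mathrm{id}$ \cite{Be,HT}. So its fixed set $\Pi\subset\mathbb H^8$ is a proper totally geodesic subspace.

Choose a loxodromic $g\in\Bir(X)$ whose two fixed points lie outside $\partial\Pi$. For large $k$, the closures of $\Pi$ and $g^k\Pi$ in $\mathbb H^8\cup\partial\mathbb H^8$ are disjoint, so these subspaces have a common perpendicular. The involutions $\iota$ and $\iota'=g^k\iota g^{-k}$ act on it as reflections in distinct points. Therefore
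$$f=\iota'\circ\iota$$
satisfies $\lambda_1(f)>1$, $f^*\sigma=\sigma$ and $\iota f\iota=f^{-1}$. By Lemmas \ref{isotropic}, \ref{key} and \ref{flops}, it has no periodic hypersurface.

The intersection, over all $m\geq1$, of the images of $(f^*)^m-1$ on $\NS(X)_\Q$ is stable under $\iota^*$. Its real span contains the eigenvectors for $\lambda^{\pm1}$. It therefore contains a class $A\in\cC$ with
$$q(A)>0,\qquad\iota^*A=A.$$
This class is movable, because all hypersurfaces have their classes in $\cC$. Replace $X$ by the model of Theorem \ref{model}, with its contraction $\nu\colon X\to\bar X$, and replace $F$ by its strict transform, which exists by Lemma \ref{flops}.

The involution $\iota$ is biregular on $\bar X$, hence on $X^\circ$. The components of $X\setminus X^\circ$ are uniruled and have dimension at most $4$, whereas $F$ is not uniruled, since $\sigma^2|_F\neq0$. So $F^\circ=F\cap X^\circ$ is non-empty. It is smooth of codimension $2$.

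Let $U_\iota$ and $U_{\iota'}$ be the domains of the two involutions; each is stable under its involution. From now on put $U=U_\iota\cap\iota^{-1}(U_{\iota'})$. These three open sets have $\sigma$-isotropic complements, and $f|_U$ is an open immersion. Let $p,r\colon\Gamma\to X$ resolve $f$, with $p$ an isomorphism over $U$. Let $\tilde F\to F$ be a resolution which is an isomorphism over $F^\circ$.

\begin{lemma}\label{identities}
\begin{enumerate}
\item For $a\in\NS(X)_\Q$, we have $p^*(f^*a\cdot\sigma\bar\sigma)=r^*(a\cdot\sigma\bar\sigma)$ in $H^6(\Gamma,\C)$.
\item For some $\kappa>0$, we have $A\cdot\sigma\bar\sigma=\kappa A^3$ in $H^6(\tilde F,\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $p^*f^*a-r^*a$ is a combination of divisors lying over $X\setminus U$. The form $p^*\sigma=r^*\sigma$ vanishes on each of them.

(2) Let $\omega$ be the singular Ricci-flat metric on $\bar X$ in the ample class given by $A$. It is unique, smooth on $\bar X_\reg$, and has bounded local potentials \cite{EGZ}. Thus $\iota$ is an isometry of $X^\circ$. The form $\sigma$ is parallel \cite[Theorem A]{GGK}.

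Let $J$ be the parallel antilinear endomorphism which represents $\operatorname{Re}\sigma$ with respect to the metric. The $2$-form $\sigma(J^2\cdot,\cdot)$ is holomorphic on $X^\circ$, so it is a multiple of $\sigma$. After rescaling $\sigma$ we get $J^2=-1$, and the metric is hyperk\"ahler.

The tangent spaces of the fixed locus $F^\circ$ are stable under $J$. Each of them therefore has coordinates in which $\omega=\frac i2\sum_{j=1}^4dz_j\wedge d\bar z_j$ and $\sigma=dz_1\wedge dz_2+dz_3\wedge dz_4$. Expanding gives $\omega\wedge\sigma\wedge\bar\sigma=\frac23\,\omega^3$ on $F^\circ$. The pull-back of $\omega$ to $\tilde F$ has bounded potentials. By Bedford--Taylor theory, the closed currents $\omega\wedge\sigma\wedge\bar\sigma$ and $\omega^3$ on $\tilde F$ represent $A\cdot\sigma\bar\sigma$ and $A^3$, and they have no mass on $\tilde F\setminus F^\circ$. The identity follows.
\end{proof}

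\subsection{Periodic points modulo a prime}

In this paragraph a point is periodic if its orbit stays in $U$ and returns to it. Counting symmetric orbits of reversible maps over finite fields is an idea found in \cite{RV}, and lifting periodic points from finite fields is used in \cite{Fa}.

Fix a proper closed subset $F'\subsetneq F$. Choose a finitely generated ring $R\subset\C$ over which $F'$ and all the varieties, open sets and maps above are defined. After localizing $R$, we may assume that their smoothness, geometric irreducibility and dimensions, the open immersions, and the ampleness of $A$ on $\bar X$ persist in all fibres. We also invert a prime $\ell$ and identify $\overline\Q_\ell$ with $\C$. By smooth and proper base change, the identities of Lemma \ref{identities} hold in the $\ell$-adic cohomology of every geometric fibre. We use the same letters for the objects in any fibre.

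\begin{lemma}\label{nothreefold}
In any geometric fibre, there is no irreducible threefold $V\subset F$ meeting $F^\circ$ and having a dense open subset of periodic points with a common period.
\end{lemma}

\begin{proof}
If a threefold $V$ meets $U$, we may evaluate Lemma \ref{identities}(1) on its strict transform in $\Gamma$. This gives
$$f(V)\cdot a\,\sigma\bar\sigma=V\cdot(f^*a)\,\sigma\bar\sigma.$$
If $V$ is as in the statement, with period $m$, it follows that $V\cdot((f^*)^ma-a)\,\sigma\bar\sigma=0$ for all $a\in\NS(X)_\Q$. By the choice of $A$, we get $V\cdot A\,\sigma\bar\sigma=0$. Evaluating Lemma \ref{identities}(2) on the strict transform of $V$ in $\tilde F$, we find $V\cdot A^3=0$. This is impossible, because $\nu|_V$ is birational onto its image and $A$ is ample on $\bar X$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix a closed point of $\operatorname{Spec}R$, and let $k$ be a large finite extension of its residue field. Consider the graph with vertex set $X(k)$, with an edge $\{x,\iota x\}$ for each $x\in U_\iota(k)$ and an edge $\{x,\iota'x\}$ for each $x\in U_{\iota'}(k)$. Fixed points give loops. Every vertex has at most one edge of each kind, and only $O(|k|^3)$ vertices lack one.

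The connected component of such a vertex is a path starting at it, so it contains at most one loop. On the other hand, by the Lang--Weil estimate, $F^\circ\setminus F'$ has $(1+o(1))|k|^4$ rational points, and each of them carries a loop. So one of these points, say $y_0$, lies in a component where both involutions are everywhere defined. This component is finite, so $y_0$ is periodic, of some period $m$.

Work in a neighbourhood of $y_0$ in the $R$-scheme $F^\circ\setminus F'$ on which all words of length at most $4m+1$ in $\iota,\iota'$ are defined. There consider the subscheme
$$\mathcal Z=\{y\ :\ f^m(y)\in F^\circ\}.$$
It contains $y_0$, and near $y_0$ it is cut out by two equations. Its points satisfy
\begin{equation}\label{reverse}
f^m(y)=\iota f^m(y)=f^{-m}\iota(y)=f^{-m}(y),
\end{equation}
so they are periodic, of period dividing $2m$.

By Lemma \ref{nothreefold}, the fibre of $\mathcal Z$ through $y_0$ has dimension $2$ at that point. The two equations thus form a regular sequence on the smooth fibre of $F^\circ$, and $\mathcal Z$ is flat over $R$ at $y_0$. Hence the generic fibre of $\mathcal Z$ is non-empty, and so is $\mathcal Z_\C$. Its components have dimension at least $2$, and exactly $2$ by Lemma \ref{nothreefold}. We have found a complex surface in $F$, not contained in $F'$, whose general point is periodic. As $F'$ was arbitrary, such surfaces are Zariski-dense in $F$.

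Let $W\subset X$ be the Zariski closure of the union of all surfaces whose general point is periodic. The periodic points on these surfaces form a dense subset of $W$, contained in $U$, on which $f$ acts bijectively. So $f$ permutes the irreducible components of $W$. Let $W_0$ be a component containing $F$. It is not a hypersurface, since none is periodic. If $W_0=F$, then $f^m(F)=F$ for some $m\geq1$. By \eqref{reverse} the general point of $F$ would be periodic, contrary to Lemma \ref{nothreefold}. Hence $W=X$.
\end{proof}

\begin{rem}
By Theorem A, every extension of this map is primitive. No such example exists among automorphisms. There, the sum of the nef eigenvectors for $\lambda^{\pm1}$ is big and has degree zero on every periodic curve, so these curves lie in a proper closed subset.
\end{rem}

\end{document}
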